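\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
{\LARGE\bf Collapsing hyperk\"ahler manifolds\\[1mm] and Lagrangian fibrations}
\end{center}
\begin{center}
Claude\\
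Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M_i$ be a collapsing sequence of simple hyperk\"ahler manifolds of real
dimension $4n$, with arbitrary and possibly varying topology. Assume that the
curvature is locally bounded away from a set of zero capacity, and that the
limit has no flat factor. We show that for large $i$ the manifold $M_i$
contains a holomorphic Lagrangian torus, and hence deforms to a Lagrangian
fibration. Such a deformation also exists, with no curvature bound, if the
limit is a flat orbifold of dimension greater than $n$. These results apply
when $b_2=3$ or $4$, where the weak SYZ conjecture and the finiteness of
deformation types are unsettled. They do not settle either problem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{What is left of the SYZ conjecture}

A {\bf simple hyperk\"ahler manifold} is a compact Riemannian manifold $M$ of
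dimension $4n$ with holonomy $Sp(n)$. It carries parallel complex structures
$I,J,K$, which generate a copy of the quaternions $\HH$, and K\"ahler forms
$\omega_I,\omega_J,\omega_K$. Unit imaginary quaternions are called
{\bf induced complex structures}. The space $H^{2,0}(M,I)$ is spanned by
$\sigma=\omega_J+\ii\omega_K$. The Bogomolov--Beauville--Fujiki form $q$ on
$H^2(M)$ satisfies Fujiki's formula
\begin{equation}\label{fujiki}
\int_M a^{2n}=c_M\,q(a,a)^n,\qquad c_M>0 .
\end{equation}

Verbitsky \cite{V} stated the hyperk\"ahler SYZ conjecture in two forms. One
predicts that a nef line bundle $L$ with $q(L,L)=0$ is semiample. He proved
that such a bundle is $\Q$-effective if it is semipositive. This form is now a
theorem of Engel--Mauri \cite{EM} and OpenAI \cite{OAI}. The other form does
not start from a line bundle.

\begin{conjecture}\label{syz}
Every simple hyperk\"ahler manifold has a deformation which carries a
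holomorphic Lagrangian fibration.
\end{conjecture}

We use three known results about it.

\begin{theorem}\label{known}
Let $M$ be a simple hyperk\"ahler manifold.
\begin{description}
\item[(i)] If $H^2(M,\Q)$ contains a non-zero isotropic class, then $M$
satisfies Conjecture \ref{syz} (\cite{EM}, Theorem 1.2 and the proof of
Corollary 1.3).
\item[(ii)] If $(M,I)$ contains a holomorphic Lagrangian torus, then it is
bimeromorphic, and hence deformation equivalent, to a hyperk\"ahler manifold
with a holomorphic Lagrangian fibration (\cite{GLR}, \cite{HW}, \cite{H}).
\item[(iii)] In each dimension, the manifolds satisfying Conjecture \ref{syz}
form finitely many deformation classes (\cite{EFGMS}, Theorem B).
\end{description}
\end{theorem}

By Meyer's theorem, (i) applies whenever $b_2\geq 5$. For $b_2=4$ the form $q$
need not represent zero, and for $b_2=3$ it is positive definite. In these
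cases an isotropic class has to be produced by geometry.

\subsection{Collapse and isotropic classes}

Let $M_i$ be simple hyperk\"ahler manifolds of dimension $4n$ and diameter $1$,
with the Riemannian measures normalized to have mass $1$. They are Ricci-flat,
so a subsequence has a measured Gromov--Hausdorff limit $(Y,m)$. Deformation
finiteness under a lower volume bound is the subject of \cite{NC}. We study
the opposite case, and say that $M_i$ {\bf collapses to} $(Y,m)$ if it
converges to $(Y,m)$ and $\Vol(M_i)\to0$.

A Lagrangian fibration gives rise to collapsing metrics (\cite{GW},
\cite{GTZ}). We prove converses to this statement.

\begin{definition}\label{polar}
The collapse has {\bf polar singular set} if there is an open set $R\subset Y$
with the following properties.
\begin{description}
\item[(a)] $R$ is a Riemannian manifold, and the curvature of $M_i$ is
uniformly bounded near each compact subset of $R$.
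\item[(b)] There are $\chi_j\in C^\infty_c(R)$ with $0\leq\chi_j\leq1$ and
$\int_Y\big((1-\chi_j)^2+|\nabla\chi_j|^2\big)\,dm\to0$.
\end{description}
Over $R$, local covers of $M_i$ subconverge to $4n$-dimensional hyperk\"ahler
manifolds, which we call {\bf charts} (Subsection \ref{charts}). The collapse
has {\bf no flat factor} if no open subset of a chart carries a non-zero
parallel vector field.
\end{definition}

The collapse of a non-isotrivial elliptic K3 surface to its base \cite{GW} is
the basic example. The definition imposes nothing on the dimension of $Y$, on
the topology of the fibers, or on their position relative to $I,J,K$. Our main
result is the following theorem.

\begin{theorem}\label{main}
Let $M_i$ be simple hyperk\"ahler manifolds of dimension $4n$ collapsing to
$(Y,m)$, with polar singular set and no flat factor. Then $R$ is a K\"ahler
manifold of real dimension $2n$, and $m$ is proportional to its volume. For
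all large $i$, the manifold $M_i$ contains a torus which is holomorphic
Lagrangian for some induced complex structure.
\end{theorem}

Flat limits also occur: Foscolo \cite{Fo} constructed K3 surfaces collapsing
to $T^3/\pm1$. For such limits we need no curvature bound.

\begin{theorem}\label{flat}
Let $M_i$ be simple hyperk\"ahler manifolds of dimension $4n$ collapsing to
$(Y,m)$. Assume that $Y=T/W$ is the quotient of a flat torus of dimension $k>n$
by a finite group of isometries, and that $m$ is its normalized volume. Then
$H^2(M_i,\Q)$ contains a non-zero isotropic class for all large $i$.
\end{theorem}

Combined with Theorem \ref{known}, these give the following.

\begin{corollary}
In the situation of either theorem, $M_i$ satisfies Conjecture \ref{syz} for
large $i$. In particular $b_2(M_i)\geq4$ for large $i$, and the $M_i$ belong to
finitely many deformation classes.
\end{corollary}

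\begin{remark}
One would like to prove the corollary for every collapsing sequence, which
would reduce the finiteness problem to the non-collapsed case. I have not been
able to do so. I do not prove that the curvature is bounded anywhere. Limits
with a flat factor are covered only under the hypotheses of Theorem
\ref{flat}. Limits of dimension $n$, such as an interval for K3 surfaces, are
not covered at all.
\end{remark}

Theorem \ref{main} is proven as follows. A Liouville argument shows that the
symmetries of the charts are abelian (Section \ref{ab}). A spectral gap
transfers the equality $h^{2,0}(M_i)=1$ to the limit, and this forces their
orbits to be complex Lagrangian (Section \ref{hol}). The fibers of $M_i$ are
then {\em almost} holomorphic Lagrangian. To perturb one of them to a
holomorphic torus, the periods of $\sigma$ on it must vanish {\em exactly}. We
deduce this from irreducibility of the monodromy, which comes from a second
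Liouville argument (Section \ref{tori}). Theorem \ref{flat} is independent of
all this, and is proven in Section \ref{fl}.

For $n=1$, collapsed limits were classified without extra hypotheses by Sun
and Zhang \cite{SZ}. Subharmonicity of the logarithmic volume of orbits is used
by Naber--Tian \cite{NT} and Lott \cite{L}. Here it is combined with a gradient
estimate coming from the holonomy, which removes the need for bounds near the
singular set. Proposition \ref{irr} is an analogue of results of Voisin
\cite{Vo} and Bakker \cite{B} on algebraic fibrations, and its first step is
modelled on the semisimplicity arguments of Corlette and Simpson \cite{S}.
Special Lagrangian tori in collapsed regions were constructed by Y. Zhang
\cite{Zh}, following McLean \cite{M}. The passage from a special Lagrangian to
a holomorphic torus is taken from \cite{EM}, Proposition 2.3. In that paper the
vanishing of periods is supplied by an isotropic class given in advance.

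\section{Killing fields on the limit}\label{ab}

In Sections \ref{ab}--\ref{tori}, the collapse has polar singular set. It is
enough to prove that every subsequence has a further subsequence satisfying
the conclusions, so we pass to subsequences freely. Condition (b) gives
$m(R)=1$. It also implies that $R$ is connected: otherwise the restrictions of
$\chi_j$ to one component would violate the Poincar\'e inequality on $Y$
\cite{CC}. We write $\Delta=\dv\nabla$, and $C$ for constants independent of
$i$ and $j$.

\subsection{Charts}\label{charts}

We recall the structure of collapse with bounded curvature over a manifold,
due to Fukaya and Cheeger--Fukaya--Gromov (\cite{F}, \cite{CFG}; see \cite{L},
\cite{NT}, \cite{SZ} for the Einstein case, where all convergence is smooth).

\begin{description}
\item[(C1)] Let $x_i\in M_i$ converge to $y\in R$. Pull back the hyperk\"ahler
structures to balls of a fixed small radius in $T_{x_i}M_i$. They subconverge
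to a hyperk\"ahler manifold $U$, a chart. The local deck transformations
converge to a pseudogroup $\Gamma$ of isometries preserving $I,J,K$, and
$U\to U/\Gamma\subset R$ is a Riemannian submersion. The Lie algebra $\n$ of
$\Gamma$ is nilpotent and non-zero, and evaluation identifies it with the
vertical space at each point. Charts are glued by local isometries preserving
these data.

\item[(C2)] Call a tensor on the charts {\bf invariant} if it is preserved by
$\Gamma$ and by the gluing maps. A limit of tensors on $M_i$ is invariant.
Conversely, a smooth invariant tensor with compact support in $R$ is a
$C^1$-limit of tensors on $M_i$ supported over a fixed compact subset of $R$.

\item[(C3)] Over each compact subset of $R$, for large $i$, the manifold $M_i$
is fibered by infranilmanifolds $N_i/\Lambda_i$ whose intrinsic diameters tend
to $0$. The index of $\Lambda_i\cap N_i$ in $\Lambda_i$ is bounded, and the
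structure group is affine. The local actions of $N_i$ define a locally
constant sheaf $\n_i$ of Lie algebras of vector fields, which converges
smoothly to $\n$ in the charts.
\end{description}

Since $m(R)=1$, if uniformly bounded functions on $M_i$ converge locally
uniformly over $R$, then their averages converge to the $m$-integral of the
limit. By (C2) and the divergence theorem on $M_i$, we get
\begin{equation}\label{stokes}
\int_R\dv Z\,dm=0
\end{equation}
for each invariant vector field $Z$ with compact support.

\begin{lemma}\label{liouville}
An invariant vector field $Z$ with $|Z|^2\leq C\dv Z$ vanishes.
\end{lemma}

\begin{proof}
Put $b=\dv Z\geq0$. Applying \eqref{stokes} to $\chi_j^2Z$ gives
\[
\int\chi_j^2b\,dm\leq2\int\chi_j|\nabla\chi_j||Z|\,dm
\leq2\Big(C\int\chi_j^2b\,dm\Big)^{1/2}\|\nabla\chi_j\|_{L^2}.
\]
Hence $\int\chi_j^2b\,dm\to0$, and $b=0$ by Fatou's lemma.
\end{proof}

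\subsection{The volume of orbits}

For a Killing field $\xi$, define $A_\xi x=\nabla_x\xi$. If $\xi$ preserves
$I,J,K$, then $A_\xi\in\mathfrak{sp}(n)$.

\begin{lemma}\label{volume}
Let $\xi_1,\dots,\xi_r$ be commuting, pointwise independent Killing fields
preserving a hyperk\"ahler structure, and let
$u=\frac12\log\det\la\xi_a,\xi_b\ra$. At a point where the $\xi_a$ are
orthonormal, let $B_a$ be the compression of $A_{\xi_a}$ to the orthogonal
complement of their span. At this point,
\[
\Delta u=\sum_a|B_a|^2,\qquad|\nabla u|^2\leq C(n)\sum_a|B_a|^2 .
\]
\end{lemma}

\begin{proof}
Write $A_a=A_{\xi_a}$ and $G_{ab}=\la\xi_a,\xi_b\ra$. The fields commute, so
$A_a\xi_b=A_b\xi_a$. Then $\la A_a\xi_b,\xi_c\ra$ is symmetric in $a,b$ and
skew in $b,c$, hence zero. Therefore
\[
|A_a|^2=|B_a|^2+2\sum_b|A_a\xi_b|^2 .
\]
We have $\nabla G_{ab}=-2A_a\xi_b$. A Killing field on a Ricci-flat manifold
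satisfies $\nabla^*\nabla\xi=0$, so $\Delta G_{ab}=2\la A_a,A_b\ra$. This gives
\begin{equation}\label{grad}
\nabla u=-\sum_aA_a\xi_a,\qquad
\Delta u=\sum_a|A_a|^2-2\sum_{a,b}|A_a\xi_b|^2=\sum_a|B_a|^2 .
\end{equation}

Let $\alpha_a$ and $\beta_a$ be the 2-forms associated with $A_a$ and $B_a$.
Then $\alpha_a=\beta_a+\sum_b\xi_b^\flat\wedge(A_a\xi_b)^\flat$. By the
symmetry of $A_a\xi_b$,
\[
\sum_a\xi_a^\flat\wedge\alpha_a=\sum_a\xi_a^\flat\wedge\beta_a .
\]
Since $A_a\in\mathfrak{su}(2n)$, the form $\alpha_a$ is primitive of type
$(1,1)$, and $*\alpha_a=-\alpha_a\wedge\omega_I^{2n-2}/(2n-2)!$. By
\eqref{grad}, $du=-\sum_a\iota_{\xi_a}\alpha_a$. Hence
\[
*du=\pm\sum_a\xi_a^\flat\wedge*\alpha_a
=\pm\sum_a\xi_a^\flat\wedge\beta_a\wedge\frac{\omega_I^{2n-2}}{(2n-2)!},
\]
which proves the inequality.
\end{proof}

Let $V$ and $H$ be the vertical and horizontal bundles of the charts. Let
$\rho$ be the involution which equals $1$ on $V$ and $-1$ on $H$.

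\begin{proposition}\label{abelian}
The Lie algebra $\n$ is abelian, and $m$ is proportional to the volume of $R$.
For $\xi\in\n$, we have $A_\xi V\subset H$ and $A_\xi H\subset V$. For
$L\in\HH$, the invariant endomorphism $\rho L\rho$ is parallel.
\end{proposition}

\begin{proof}
Apply Lemma \ref{volume} to a basis of the center $\mathfrak z$ of $\n$. A
change of basis adds a constant to $u$, so $\nabla u$ is an invariant vector
field. Lemma \ref{liouville} gives $\nabla u=0$, and hence $B_a=0$ everywhere.

Let $\xi,\eta\in\n$ and $\zeta\in\mathfrak z$, and fix a point $p$. Adding
central elements to $\xi$ and $\eta$ does not change their bracket, so we may
assume that they are orthogonal to $\mathfrak z$ at $p$. The Koszul formula for
Killing fields gives
\[
\la[\xi,\eta],\zeta\ra=2\la\nabla_\xi\zeta,\eta\ra=0\quad\text{at }p .
\]
Thus $[\n,\n]\cap\mathfrak z=0$. A non-zero ideal of a nilpotent Lie algebra
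meets the center, so $[\n,\n]=0$.

Now $\mathfrak z=\n$, and the inclusions follow from $B_a=0$ and
$\la A_a\xi_b,\xi_c\ra=0$. By \eqref{grad} the orbits are minimal, so a vector
field on $R$ and its horizontal lift have the same divergence. Then
\eqref{stokes} implies that $m$ has constant density.

The inclusion $A_\xi H\subset V$ means that $V$, and hence $\rho$, is parallel
in horizontal directions. Any endomorphism $\tau$ preserved by $\xi$ satisfies
\begin{equation}\label{vertical}
\nabla_\xi\tau=[A_\xi,\tau].
\end{equation}
The operator $A_\xi$ anticommutes with $\rho$ and commutes with $L$. Therefore
$\rho L\rho$ is parallel in vertical directions as well.
\end{proof}

\section{Holonomy of the limit}\label{hol}

In this section and the next, we also assume that there is no flat factor. By
the theorems of de Rham and Berger, each chart is then locally a product with
holonomy $Sp(n_1)\times\dots\times Sp(n_s)$, where $\sum n_l=n$. This group
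contains $-1$, so there are no non-zero parallel forms of odd degree.

\begin{proposition}\label{commutant}
Every invariant parallel endomorphism of the tangent bundle of the charts
belongs to $\HH$.
\end{proposition}

\begin{proof}
We use normalized $L^2$-norms. On $(0,p)$-forms of the Ricci-flat K\"ahler
manifold $(M_i,I)$, the Hodge Laplacian equals $\nabla^*\nabla$. We claim that
for odd $p$ its spectrum is bounded below by some $c>0$, for all large $i$.

If not, there are eigenforms $a_i$ of norm $1$ whose eigenvalues tend to $0$.
By Kato's inequality and Moser iteration, which need only the Ricci and
diameter bounds, $\sup|a_i|\leq C$. By elliptic estimates in the charts, the
$a_i$ subconverge to an invariant form $a$. It has norm $1$ because $m(R)=1$,
and it is parallel because $\|\nabla a_i\|\to0$. This is impossible in odd
degree, which proves the claim.

The operator $\bar\partial+\bar\partial^*$ maps each eigenspace of
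$(0,2)$-forms with non-zero eigenvalue injectively to forms of odd degree.
Since $H^{0,2}(M_i)=\C\bar\sigma$, we obtain
\begin{equation}\label{gap}
\operatorname{dist}_{L^2}(a,\C\bar\sigma)^2\leq c^{-1}\|\nabla a\|^2
\end{equation}
for all $(0,2)$-forms $a$ on $M_i$. By (C2), the same holds for compactly
supported invariant $(0,2)$-forms. If $a$ is invariant and parallel, apply
\eqref{gap} to $\chi_ja$ and let $j\to\infty$. This gives $a\in\C\bar\sigma$.

A parallel endomorphism is locally of the form $P_0+P_1I+P_2J+P_3K$, where each
$P_\nu$ acts by a real scalar on every de Rham factor. This expression is
unique, so the $P_\nu$ are invariant if the endomorphism is. Then
$\bar\sigma(P_\nu\,\cdot,\cdot)$ is an invariant parallel $(0,2)$-form, and
$P_\nu$ is a scalar.
\end{proof}

\begin{corollary}\label{lagr}
After a constant rotation of the triple $(I,J,K)$, we have $IV=V$ and $JV=H$.
In particular, $R$ is a K\"ahler manifold of real dimension $2n$.
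\end{corollary}

\begin{proof}
By Propositions \ref{abelian} and \ref{commutant}, the map $L\mapsto\rho L\rho$
is an automorphism of $\HH$ whose square is the identity. Suppose that it is
trivial. Then $V$ is quaternionic. At each point, the symmetric map
$(\xi,\eta)\mapsto A_\xi\eta$ on $V$ is $\HH$-linear in both arguments, so
\[
JI\,A_\xi\eta=A_{I\xi}(J\eta)=IJ\,A_\xi\eta .
\]
Hence $A_\xi V=0$. As $A_\xi$ is skew and maps $H$ to $V$, it vanishes. Thus
$\n$ consists of parallel fields, a contradiction.

The automorphism is therefore conjugation by a unit imaginary quaternion,
which we rename $I$. Then $\rho$ commutes with $I$ and anticommutes with $J$.
The restriction of $I$ to $H$ descends to a parallel complex structure on $R$.
\end{proof}

\section{Monodromy and holomorphic tori}\label{tori}

\subsection{Irreducibility of the monodromy}

An element of $\Gamma$ which fixes a point acts trivially on $H$, and hence on
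$V=JH$. So $\Gamma$ acts freely, and $V$ descends to a bundle on $R$. This
bundle has two connections. One is the metric connection $\nabla$. The other is
the flat connection $D$ whose local parallel sections are the elements of
$\n$. They are related by
\[
D=\nabla-S,\qquad S_h\xi=A_\xi h\quad(h\in TR\cong H).
\]
The operator $S_h$ is symmetric, because $\la S_h\xi,\eta\ra=-\la h,A_\xi\eta\ra$.
Also $S_{Ih}=IS_h$. As this operator is symmetric too, $S_h$ anticommutes with
$I$. Therefore the endomorphism $\theta_h=S_h-\ii S_{Ih}$ of $V\otimes\C$
satisfies
\begin{equation}\label{nil}
\theta_h^2=(1-\ii I)(1+\ii I)S_h^2=0 .
\end{equation}
The symmetric part of the equation $D^2=0$ says that
$(\nabla_hS)_{h'}=(\nabla_{h'}S)_h$. It follows that
$(\nabla_{Ih}S)_{Ih}=I(\nabla_hS)_{Ih}=-(\nabla_hS)_h$. For an orthonormal
frame $e_\nu$ of $R$, this gives
\begin{equation}\label{coclosed}
\sum_\nu(\nabla_{e_\nu}S)_{e_\nu}=0 .
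\end{equation}

\begin{proposition}\label{irr}
The local system $\n\otimes\C$ on $R$ is irreducible.
\end{proposition}

\begin{proof}
Let $E\subset V\otimes\C$ be a $D$-parallel subbundle, and $P$ the Hermitian
projection onto it. We have to show that $P$ is a scalar.

{\bf Step 1: $P$ is $\nabla$-parallel and commutes with $S$.} Since $D$
preserves $E$,
\begin{equation}\label{dP}
\nabla_hP=(1-P)S_hP+PS_h(1-P).
\end{equation}
Define a vector field $Z$ on $R$ by $\la Z,h\ra=\tr(PS_h)$. By \eqref{coclosed}
and \eqref{dP},
\[
\dv Z=\sum_\nu\big|[P,S_{e_\nu}]\big|^2 .
\]
By \eqref{nil}, $(P\theta_hP)^2=-P\theta_h(1-P)\theta_hP$. Hence every
eigenvalue of $P\theta_hP$ has modulus at most $|[P,\theta_h]|$. The real part
of $\tr(P\theta_h)$ is $\la Z,h\ra$, so $|Z|^2\leq C\dv Z$. Lemma
\ref{liouville}, applied to the horizontal lift of $Z$, gives $Z=0$. Thus
$[P,S_h]=0$, and $\nabla P=0$ by \eqref{dP}.

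The real and imaginary parts of $P$ have the same two properties. It remains
to show that a real $\nabla$-parallel endomorphism $\varphi$ of $V$ commuting
with all $S_h$ is a scalar.

{\bf Step 2: $\varphi$ is self-adjoint.} Consider the trilinear form
\[
c(\xi,\eta,\zeta)=\la S_{J\xi}\eta,\zeta\ra=\la A_\eta J\xi,\zeta\ra
\]
on $V$. It is totally symmetric, because $S_{J\xi}$ and $A_\eta J$ are
symmetric operators. Both $\varphi$ and its transpose $\varphi^t$ commute with
$S$. So moving either of them from one argument of $c$ to another replaces it
by its transpose:
\[
c(\varphi\xi,\eta,\zeta)=c(\xi,\varphi^t\eta,\zeta)
=c(\xi,\eta,\varphi\zeta)=c(\varphi^t\xi,\eta,\zeta).
\]
Therefore $S$ vanishes on the image of $\varphi-\varphi^t$. This image is
$\nabla$-parallel, hence also $D$-parallel. Its $D$-parallel sections are
fields $\xi\in\n$ with $A_\xi H=0$. Since $A_\xi$ is skew and maps $V$ to $H$,
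such fields are parallel, hence zero. So $\varphi=\varphi^t$.

{\bf Step 3: $\varphi$ is a scalar.} Extend $\varphi$ to $V\oplus H$ by
$\varphi(J\xi)=J\varphi\xi$. The extension is invariant, self-adjoint, and
parallel in horizontal directions. For $\xi,\eta,\zeta\in V$,
\[
\la A_\xi\varphi\eta,J\zeta\ra=-c(\zeta,\xi,\varphi\eta)
=-c(\varphi\zeta,\xi,\eta)=\la\varphi A_\xi\eta,J\zeta\ra .
\]
So $[A_\xi,\varphi]$ vanishes on $V$. It commutes with $J$, so it vanishes on
$H$ too. By \eqref{vertical}, $\varphi$ is parallel. By Proposition
\ref{commutant} it is a self-adjoint quaternion, that is, a real number.
\end{proof}

\subsection{Vanishing of the periods}

Fix $y\in R$. Let $F_i\subset M_i$ be the fiber over $y$ given by (C3), and
choose $x_i\in F_i$.

\begin{proposition}\label{periods}
For large $i$, the fiber $F_i$ is a torus. After a rotation of the triple
$(I,J,K)$ on $M_i$, tending to the identity as $i\to\infty$, the forms
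$\omega_J|_{F_i}$ and $\omega_K|_{F_i}$ are exact.
\end{proposition}

\begin{proof}
A loop in $R$ based at $y$ lifts, for large $i$, to a loop in $M_i$ based at
$x_i$. By (C3), the lifts can be chosen so that the monodromy of $\n_i$ along
them converges to that of $\n$. Consequently, a limit of monodromy invariant
subspaces of $\n_i$, or of invariant bilinear forms on $\n_i$, is invariant
under the monodromy of $\n$.

Apply this to the center of $\n_i$, which is non-zero. By Proposition
\ref{irr}, it has dimension $2n$ for large $i$. So $N_i=\R^{2n}$.

Suppose that $\Lambda_i$ contains an element with non-trivial linear part, for
infinitely many $i$. The linear parts have bounded order. Composing with
translations from $\Lambda_i$, we may assume that these elements move the base
point by a distance tending to $0$. They subconverge to a non-trivial element
of $\Gamma$ with a fixed point, which is impossible. Thus $F_i$ is a torus, and
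$H^2(F_i,\R)=\Lambda^2\n_i^*$.

The image of $H^2(M_i,\R)\to H^2(F_i,\R)$ consists of monodromy invariant
forms. If it had dimension at least $2$ for infinitely many $i$, orthonormal
pairs in it would subconverge to two independent invariant bilinear forms on
$\n$. This contradicts Proposition \ref{irr} and Schur's lemma. So the image
has dimension at most $1$.

The class of a closed form on $F_i$ is represented by its average. By
Corollary \ref{lagr}, the classes of $\omega_I,\omega_J,\omega_K$ converge to
$\omega_I|_V\neq0$, $0$ and $0$. Hence the restriction map has a
two-dimensional kernel on their span, and this kernel converges to the plane
spanned by $\omega_J$ and $\omega_K$.
\end{proof}

\subsection{Perturbing the fiber}

We can now finish the proof of Theorem \ref{main}. Rescale $M_i$ so that $F_i$
has intrinsic diameter $1$. Use the torus action and a transversal disc,
orthogonal to $F_i$ at $x_i$, to identify a tube around $F_i$ with
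$(\R^{2n}/\Lambda_i)\times B$. Here $B\subset\R^{2n}$ is the unit ball, and the
flat tori $\R^{2n}/\Lambda_i$ have bounded diameter.

By (C3), the hyperk\"ahler structures lifted to $\R^{2n}\times B$ converge with
all derivatives to the constant structure of $V\oplus H$. By periodicity the
convergence is uniform. Identify $H$ with $V^*$ using the constant form
$\omega_J$, so that sections of the tube are small 1-forms $s$ on the torus.

The form $\Omega=(\omega_I-\ii\omega_K)^n/n!$ is a holomorphic volume form for
$J$. Put
\[
\Psi_i(s)=(s^*\omega_J,\ s^*\operatorname{Im}\Omega).
\]
Both components are exact, by Proposition \ref{periods}. Fix $0<\alpha<1$. We
view $\Psi_i$ as a map from a small fixed ball in the space of $C^{1,\alpha}$
forms with zero mean to the space of pairs of exact $C^{0,\alpha}$ forms. All
norms are computed on $\R^{2n}$.

Let $\Psi$ be the same map for the constant structure. Then
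$\Psi_i-\Psi\to0$ in $C^1$ on this ball, and $\Psi(0)=0$. The second
derivative of $\Psi$ is bounded independently of the lattice. Up to signs, its
derivative at $0$ is
\[
\mathcal Ds=(ds,\ d{*s}).
\]
This operator is invertible by Hodge theory, and its inverse is bounded
uniformly in $i$. Indeed, the diameter bound gives a lower bound for the first
non-zero eigenvalue of the flat torus. So the mean square of $s$ is bounded by
$C\|\mathcal Ds\|_{C^0}^2$. The interior Schauder estimate on balls of fixed
radius in $\R^{2n}$ then gives
$\|s\|_{C^{1,\alpha}}\leq C\|\mathcal Ds\|_{C^{0,\alpha}}$.

By the contraction principle, for large $i$ there is a solution of
$\Psi_i(s_i)=0$, and $s_i\to0$. Its graph $F'_i$ is special Lagrangian for
$(J,\omega_J,\Omega)$, so $\Omega$ restricts to its volume form. Since
$\omega_K$ is exact on $F'_i$,
\[
\Vol(F'_i)=\int_{F'_i}\Omega=\frac1{n!}\int_{F'_i}\omega_I^n .
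\]
This is the equality case of Wirtinger's inequality. Therefore $F'_i$ is a
complex submanifold of $(M_i,I)$. The real part $\omega_J$ of the $(2,0)$-form
$\sigma$ vanishes on it, so $\sigma$ vanishes too. A compact K\"ahler manifold
diffeomorphic to a torus is a complex torus \cite{Ca}. Together with
Proposition \ref{abelian} and Corollary \ref{lagr}, this proves Theorem
\ref{main}. \qed

\section{Flat limits}\label{fl}

We prove Theorem \ref{flat} by pulling back a cohomology class from $Y$. Let
$Y^0\subset Y$ be the image of the set where $W$ acts freely. Two facts of the
Cheeger--Colding theory are needed (\cite{CC}, \cite{AH}). All $L^2$-norms are
normalized.

\begin{description}
\item[(E1)] Each eigenfunction $f$ of $Y$ is a uniform limit of smooth
functions $f_i$ on $M_i$ with uniformly bounded gradients, and the convergence
is strong in $H^{1,2}$.
\item[(E2)] On a small ball in $Y^0$, the Euclidean coordinates
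$x^1,\dots,x^k$ are limits, in the same sense, of harmonic functions $x_i^p$.
They satisfy $\nabla^2x_i^p\to0$ and
$\la\nabla x_i^p,\nabla x_i^r\ra\to\delta^{pr}$ in $L^2$.
\end{description}

Strong convergence implies that on such a ball
\begin{equation}\label{chain}
df_i-\sum_p(\partial_pf)(x_i)\,dx_i^p\to0\quad\text{in }L^2 .
\end{equation}

\begin{lemma}\label{poisson}
After passing to a subsequence, there are a choice of
$\omega\in\{\omega_I,\omega_J,\omega_K\}$ and a non-zero constant $W$-invariant
bivector $\pi$ on $T$ such that
\[
\omega(\nabla f_i,\nabla g_i)\to\pi(df,dg)\quad\text{in }L^2
\]
for all eigenfunctions $f,g$ of $Y$.
\end{lemma}

\begin{proof}
Let $\omega$ be any of the three forms. It is parallel, so the bounded
functions $\omega(\nabla x_i^p,\nabla x_i^r)$ have gradients tending to $0$ in
$L^2$. By the Poincar\'e inequality, they subconverge to constants $\pi^{pr}$.
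By \eqref{chain}, the stated convergence holds on the ball.

The differentials of eigenfunctions span $T^*Y^0$. Hence these constants glue
to a parallel bivector $\pi$ on $Y^0$. As $m(Y^0)=1$ and the gradients are
bounded, the convergence holds globally.

If all three bivectors vanished, the $4k$ vectors $\nabla x_i^p$,
$I\nabla x_i^p$, $J\nabla x_i^p$, $K\nabla x_i^p$ would be almost orthonormal
at some point. This is impossible for $k>n$. Choose $\omega$ with $\pi\neq0$.

The lift of $\pi$ is $W$-invariant and locally constant on the preimage of
$Y^0$ in $T$. It remains to show that it does not jump across the mirror of a
reflection. On $M_i$, the function $\omega(\nabla f_i,\nabla g_i)$ has integral
zero. So $\int_Y\pi(df,dg)\,dm=0$ for eigenfunctions, and by density for all
smooth $W$-invariant $f,g$.

Near a general point of a mirror, $Y$ is a half-space $\{x^1\geq0\}$. Take $f$
supported near this point, and $g=x^r$ on its support, with $r>1$. We get
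$\pi^{1r}\int_{x^1=0}f=0$. So $\pi^{1r}=0$, which means that $\pi$ is fixed by
the reflection. The remaining points with non-trivial stabilizer have
codimension at least $2$, so the lift is constant.
\end{proof}

We have $H^2(Y,\Q)=H^2(T,\Q)^W$. Since $\pi$ is non-zero and invariant, there
is a class $e\in H^2(Y,\Z)$ whose pullback to $T$ is represented by a constant
form $\eta$ with $\eta(\pi)\neq0$.

The algebra of $W$-invariant trigonometric polynomials is finitely generated
and separates orbits. So finitely many eigenfunctions give a topological
embedding $\Phi:Y\to\R^N$. Its image is compact and semialgebraic, hence a
retract of an open neighbourhood $O$. Extend $e$ to $O$, and represent it by a
smooth closed form $\beta$.

Let $\Phi_i:M_i\to\R^N$ be the approximations given by (E1). For large $i$,
their images lie in a fixed compact subset of $O$. The forms
$l_i=\Phi_i^*\beta$ are closed, have integral periods, and satisfy
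$|l_i|\leq C$. By Lemma \ref{poisson},
\[
\frac1{\Vol(M_i)}\int_{M_i}\la l_i,\omega\ra\ \longrightarrow\
\frac1{\Vol(T)}\int_T(\Phi^*\beta)(\pi)=\eta(\pi)\neq0 .
\]
The equality holds because $\Phi^*\beta-\eta$ is exact on $T$ and $\pi$ is
constant. As $\omega$ is coclosed, $[l_i]\neq0$ in $H^2(M_i,\Q)$ for large $i$.

On the other hand, $\int_{M_i}l_i^{2n}$ is an integer of modulus at most
$C\Vol(M_i)$, so it vanishes for large $i$. By \eqref{fujiki}, the class
$[l_i]$ is isotropic. This proves Theorem \ref{flat}. \qed

\end{document}
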